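\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\CR}{\textsc{Cops and Robber}}
\newcommand{\Opt}{\mathcal{O}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Can Cops Count?\\ Or Unconditional Lower Bounds for Cops and Robber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\epigraph{\scriptsize A policeman's lot is not a happy one.}{---{\sl\scriptsize W. S. Gilbert, The Pirates of Penzance}}

\begin{abstract}
\noindent
We study the time needed to decide whether $k$ cops can capture a robber on an $n$-vertex graph. Gahlawat and Zehavi asked whether this problem is fixed-parameter tractable when parameterized by the feedback vertex set number, the treewidth or the treedepth. We answer all three questions. For the first two parameters the answer is negative, with no complexity assumption: the problem is {\sf XP}-complete, and it needs $n^{\Omega(\sqrt w)}$ time on graphs that become a union of paths after $w$ vertices are deleted. For treedepth the answer is positive. We also prove, again unconditionally, that for every fixed $k\ge2$ no deterministic word RAM algorithm runs in $O(n^{k+1-\eps})$ time, even on graphs with a nearly linear number of edges. On these graphs the exponent $k+1$ is exact. The best previous bound was $n^{k-o(1)}$ under the Strong Exponential Time Hypothesis. Finally, computing the cop number needs $2^{\Omega(\sqrt n\log n)}$ time, which is optimal if Meyniel's conjecture holds.
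\end{abstract}

\section{Introduction}\label{sec:intro}

A team of cops is chasing a robber in a network, and we want to know whether the team is large enough. The obvious method is to list all positions of the players and to work backwards from the captures. One would hope to do much better when the network resembles a tree. We show that this hope is unfounded. A robber who keeps threatening to escape can make the cops count, and $k$ counters are enough to carry out a computation of length about $n^k$.

Here are the rules. The game is played on a connected graph $G$. First $k$ cops choose vertices, not necessarily distinct, and then the robber chooses one. The two sides then alternate, the cops going first. In a turn, each token of the side to play either follows an edge or stays. The cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(G)$ is the least $k$ for which they have a winning strategy.

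\begin{center}
\fbox{\parbox{0.88\textwidth}{\CR\\[2pt]
\emph{Input:} A connected graph $G$ and a positive integer $k$.\\
\emph{Task:} Decide whether $c(G)\le k$.}}
\end{center}
When $k$ is a fixed constant, we write $k$-\CR.

The problem can be solved in $O(kn^{k+2})$ time~\cite{PPV}, and a graph of treewidth $w$ has cop number at most $w/2+1$~\cite{JKT}. Hence it is polynomial for every fixed treewidth. Gahlawat and Zehavi~\cite{GZ} proved that it is fixed-parameter tractable ({\sf FPT}) parameterized by the vertex cover number. They asked whether the same holds for the feedback vertex set number, the treewidth or the treedepth. The question was raised again by Durocher et al.~\cite{Dur}.

\medskip
\noindent{\bf Our results.}
All our lower bounds concern deterministic algorithms on the word RAM, and none of them uses a complexity assumption.

We first settle the question for treewidth and feedback vertex sets. For all $k\ge4$ and $\eps>0$, $k$-\CR{} has no $O(n^{k-2-\eps})$ algorithm, even on graphs that turn into a disjoint union of paths when $O(k^2)$ vertices are deleted (Theorem~\ref{thm:fvs}). So if $w$ is the feedback vertex set number, the pathwidth or the treewidth, then no algorithm runs in $f(w)\cdot n^{o(\sqrt w)}$ time, whatever the function $f$. The problem is in fact {\sf XP}-complete for each of these parameters, and also for $k$. A bound of the form $n^{\omega(\sqrt w)}$ would require graphs of treewidth $w$ and cop number $\omega(\sqrt w)$, and it is open whether such graphs exist~\cite{Bose}.

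Next we drop the structural restriction. For all $k\ge 2$ and $\eps>0$, $k$-\CR{} has no $O(n^{k+1-\eps})$ algorithm, even on graphs with $n\log^{O(1)}n$ edges (Theorem~\ref{thm:sparse}). On such graphs, backward induction takes $n^{k+1}\log^{O(1)}n$ time, so the exponent is exact. When $k$ is part of the input, the problem needs $2^{\Omega(\sqrt n\log n)}$ time (Theorem~\ref{thm:copnumber}). This is optimal under Meyniel's conjecture that $c(G)=O(\sqrt n)$. The strongest earlier bounds are due to Brandt, Pettie and Uitto~\cite{BPU}: $n^{k-o(1)}$ under the Strong Exponential Time Hypothesis, and $2^{\Omega(\sqrt n)}$ under the Exponential Time Hypothesis. We improve both exponents and remove both hypotheses.

Finally, a short pruning argument shows that \CR{} is {\sf FPT} parameterized by treedepth (Theorem~\ref{thm:td}).

\medskip
\noindent{\bf Related work.}
The game goes back to Quilliot~\cite{Qui}, Nowakowski and Winkler~\cite{NW}, and Aigner and Fromme~\cite{AF}; the book~\cite{BN} surveys it. \CR{} is {\sf NP}-hard and {\sf W}[2]-hard parameterized by $k$~\cite{FGKNS}, {\sf PSPACE}-hard~\cite{Mam}, and {\sf EXPTIME}-complete~\cite{Kin}. For fixed $k\ge2$, an optimal play can last $\Theta(n^{k+1})$ rounds~\cite{BEUW,Kin2}, but this alone does not bound the time needed to name the winner. Erde~\cite{Erde} recently proved that $c(G)\le n^{3/4+o(1)}$.

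Our starting point is the \emph{dynamic separation} idea that Fomin, Golovach and Thilikos~\cite{FGT} introduced for their rendezvous game. There, a few agents do the work of a large separator by shadowing the opponent. In the hardness proofs of~\cite{FGT}, every agent is needed to answer some threat, so her walk along a path is dictated to her, while auxiliary agents keep the opponent from turning back. Misra et al.~\cite{MMTV} later proved hardness of that game on tree-like graphs. We make the cops act as such a moving separator between the robber and a refuge. One cop shadows the robber and steers him, and the forced walks of the cops store numbers.

In \CR, unlike in the rendezvous game, the robber chooses where to start and the cops can attack him. Our way of handling this builds on the safe havens of Mamino~\cite{Mam}, on the reset clique and restriction vertices of Kinnersley~\cite{Kin}, and on the counting argument for graphs without short cycles in~\cite{AF}.

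Unconditional $n^{\Omega(k)}$ bounds obtained from a time hierarchy theorem are known for pebble games~\cite{AIK,Ber} and for Weisfeiler--Leman equivalence~\cite{OAI}. To avoid losing a constant factor in the exponent, we use the discovery of Heath, Kolesnikov and Ostrovsky~\cite{HKO} and of Heath~\cite{Heath} that circuits with cycles simulate a RAM with polylogarithmic overhead. The two ideas of Section~\ref{sec:ram}, read-once memory and online radix routing, come from these papers. We need a version that is wired uniformly along a hypercube, so we prove it in full.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and the machine model. Section~\ref{sec:track} introduces track games and reduces them to \CR. Section~\ref{sec:ram} encodes RAM computations by circuits on a hypercube. The lower bounds are derived in Section~\ref{sec:hard}, and treedepth is treated in Section~\ref{sec:td}. Section~\ref{sec:concl} lists open problems.

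\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs.}
Graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph. We write $N_G[v]$ for the closed neighborhood of $v$. A \emph{step} from $v$ is a move to a vertex of $N_G[v]$. A cop on $v$ \emph{dominates} the vertices of $N_G[v]$, and a robber who ends his turn on a dominated vertex is captured. A \emph{linear forest} is a disjoint union of paths. If $G-X$ is a linear forest, then the feedback vertex set number, the pathwidth and the treewidth of $G$ are all at most $|X|+1$. Logarithms are binary.

\medskip
\noindent{\bf Parameterized Complexity.}
A problem with parameter $w$ is {\sf FPT} if it is solvable in $f(w)\cdot n^{O(1)}$ time, and is in {\sf XP} if it is solvable in $f(w)\cdot n^{f(w)}$ time, for a computable $f$. The following problem is {\sf XP}-complete parameterized by $k$~\cite{FG}: given a deterministic Turing machine $M$, an integer $r$ in unary and an integer $k$, decide whether $M$ accepts the empty word within $r^k$ steps. Definitions of the width parameters can be found in~\cite{FG,GH}.

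\medskip
\noindent{\bf Machines.}
We use the deterministic word RAM with the usual arithmetic, bitwise, jump, load and store instructions. Cells and addresses have the same length, and the cells that do not hold the input are initially zero. An algorithm with time bound $T$ uses words of $O(\log T)$ bits. Graphs are given by adjacency lists. Since a RAM simulates a multitape Turing machine in linear time, our bounds hold for Turing machines too.

Read each binary string $x$ as a RAM program $P_x$, in such a way that every program has codes of all sufficiently large lengths. Write $\nu=|x|$. For an integer $a\ge1$, let $\Lang_a$ be the set of strings $x$ such that $P_x$, run with words of $\nu^2$ bits, accepts $x$ within $2^{a\nu}$ steps. The next observation is the diagonal argument of Cook and Reckhow~\cite{CoR}.

\begin{observation}\label{obs:hier}
For every $\eps>0$, the language $\Lang_a$ cannot be decided in $O(2^{(a-\eps)\nu})$ time.
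\end{observation}

\begin{proof}
Such an algorithm uses words of $O(\nu)$ bits. A program $P$ with words of $\nu^2$ bits can emulate it with overhead $\nu^{O(1)}$ and give the opposite answer. For large $\nu$, this takes at most $2^{a\nu}$ steps. A sufficiently long code of $P$ then belongs to $\Lang_a$ if and only if it does not.
\end{proof}

\noindent{\bf Backward induction.}
We record the upper bound with which our results should be compared.

\begin{proposition}[see~\cite{PPV}]\label{prop:upper}
\CR{} can be solved in $O(kn^{k+2})$ time. For fixed $k$, it can be solved in $O(n^k(n+|E(G)|))$ time.
\end{proposition}

For the second bound, let the cops take their steps one at a time. This gives a reachability game with $O(n^{k+1})$ positions and $O(n^k(n+|E(G)|))$ moves, and such games are solved in linear time.

\section{Track games vs.\ Cops and Robber}\label{sec:track}

In this section we show that \CR{} can imitate a game in which every player is confined to a private graph and has to obey orders. A \emph{track game} $\Gamma$ for $k\ge2$ cops consists of the following.
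\begin{itemize}
\item Disjoint graphs $T_0,\ldots,T_k$, called \emph{tracks}.
\item A finite set $Q$ of \emph{states} with an initial state $q_0$.
\item For every state $q$, sets $B_i(q)\subseteq V(T_i)$ for $0\le i\le k$, which form the \emph{box} of $q$.
\item For every state $q$, a nonempty family $\Opt(q)$ of subsets of $Q$, called \emph{options}.
\end{itemize}
We require that $|\Opt(q_0)|=1$ and that each $B_i(q_0)$ is a single vertex, the \emph{initial} vertex of $T_i$.

The robber walks on $T_0$ and cop $i$ walks on $T_i$. They begin on the initial vertices, in state $q_0$. A round in state $q$ goes as follows. Each cop $i$ takes a step that ends in $B_i(q)$, and the cops lose if this is impossible. They then announce an option $O\in\Opt(q)$. The robber chooses the next state $q'\in O$ and takes a step that ends in $B_0(q')$. He loses if he has no such choice, in particular if $O=\emptyset$. He wins every infinite play. As this is a reachability game with finitely many positions, one side has a winning strategy.

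A \emph{duty} is a pair $(i,B_i(q))$ with $1\le i\le k$ and $q\in Q$. Let $E$ be the set of distinct duties, and put
\[
\rho(\Gamma)=k^2+|Q|+|E|+\sum_{q\in Q}|\Opt(q)|.
\]
Note that the sizes of the tracks do not enter $\rho(\Gamma)$.

\begin{theorem}\label{thm:track}
Let $\Gamma$ be a track game for $k\ge2$ cops, let $\rho=\rho(\Gamma)$, and let $L$ be the total number of vertices and edges of the tracks. In $\rho^{O(1)}L$ time one can construct a connected graph $G$ with $\rho^{O(1)}L$ edges such that
\begin{itemize}
\item[(i)] $c(G)\le k$ if and only if the cops win $\Gamma$, and
\item[(ii)] $G$ contains the disjoint union of $T_2,\ldots,T_k$ as an induced subgraph, and has $O(\rho\cdot(|V(T_0)|+|V(T_1)|))$ other vertices.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a prime $p$ with $3k+1+\sqrt\rho\le p=O(\sqrt\rho)$. We call the elements of $\mathbb F_p^2$ \emph{points}. The \emph{refuge} is $S=\{0,\ldots,3k-1\}\times\mathbb F_p$. Its \emph{columns} are the sets $\{c\}\times\mathbb F_p$. For $1\le i\le k$, let $S_i$ be the union of the columns $3i-3$, $3i-2$ and $3i-1$. Every point $(a,b)$ has a \emph{line}
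\[
\Lambda(a,b)=\{(c,ac-b)\mid 0\le c<3k\}\subseteq S .
\]
The following properties are immediate.
\begin{itemize}
\item[(L1)] Every line has exactly one point in each column.
\item[(L2)] If $y\ne y'$, then $|\Lambda(y)\cap\Lambda(y')|\le1$.
\item[(L3)] For $y,y'\in S$, we have $y'\in\Lambda(y)$ if and only if $y\in\Lambda(y')$.
\item[(L4)] The lines of the points of $\{3k\}\times\mathbb F_p$ cover $S$.
\end{itemize}

Label all points of $\{3k\}\times\mathbb F_p$ by $q_0$. There remain $p(p-3k-1)\ge\rho$ points with first coordinate greater than $3k$. Use one of them for each state other than $q_0$, and label it by that state. Identify each duty with a further one of them, and call these points \emph{exits}. Let $Z$ be the set of labeled points, let $q(z)$ be the label of $z\in Z$, and put $Y=S\cup Z\cup E$. For $y\in Z$, let $\Opt(y)=\Opt(q(y))$ and $E(y)=\{(i,B_i(q(y)))\mid 1\le i\le k\}$. For $y\in S\cup E$, let $\Opt(y)=\{\{q_0\}\}$ and $E(y)=\emptyset$.

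The graph $G$ is built as follows.
\begin{itemize}
\item Take the points of $S\cup E$ as vertices, and join each such $y$ to $\Lambda(y)\setminus\{y\}$.
\item Add the set $R=\{(z,v)\mid z\in Z,\ v\in B_0(q(z))\}$. Join $(z,v)$ to $\Lambda(z)$, to all exits, and to every other $(z',v')\in R$ with $v'\in N_{T_0}[v]$.
\item Add a clique $H=\{h_z\mid z\in Z\}$ of \emph{hubs}. Join $h_z$ to all of $R\cup E$ and to $\Lambda(z)\cap S_1$.
\item For $2\le i\le k$, add the graph $T_i$ and put $U_i=V(T_i)$. Join each $v\in U_i$ to all of $S_i$ and to the exits $(i,B)$ with $v\in B$.
\item Add the set $U_1=\{(v,y,O)\mid v\in V(T_1),\ y\in Y,\ O\in\Opt(y)\}$. Join $(v,y,O)$
\begin{itemize}
\item to every other $(v',y',O')\in U_1$ with $v'\in N_{T_1}[v]$,
\item to $(\Lambda(y)\cup\{y\})\cap S_1$,
\item to the hubs $h_z$ with $q(z)\notin O$,
\item to the exits outside $E(y)$, and to the exits $(1,B)$ with $v\in B$.
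\end{itemize}
\item Add a clique $D=\{d_i,d_i'\mid 1\le i\le k\}$ and join it completely to all previous vertices outside $S$. Join $d_i$ to the first two columns of $S_i$, and $d_i'$ to the third.
\end{itemize}
The graph is connected through $D$. There are $O(\rho)$ pairs $(y,O)$ with $y\in Y$ and $O\in\Opt(y)$. This gives (ii) and the bounds on the size and the running time. It remains to prove (i).

The vertices \emph{over} a point $y\in Y$ are $y$ itself if $y\in S\cup E$, and $h_y$ together with all $(y,v)\in R$ if $y\in Z$. By (L3), if a vertex lies over $y$, then its closed neighborhood meets $S$ only within $\Lambda(y)\cup\{y\}$. Unless the vertex is a hub, its closed neighborhood contains $\Lambda(y)$.

The cops are \emph{in formation for $y$ with option $O$} if there is exactly one cop in each $U_i$, called cop $i$, and cop $1$ stands on a vertex $(v,y,O)$. Thus cop $1$ shadows the point of the robber. We regard $v$ as her position on $T_1$.

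\begin{claim}\label{cl:cops}
Suppose that it is the robber's turn and that he is on a vertex over $y$ that is not a hub. Suppose that the cops are in formation for $y$ with option $O$ and dominate all exits. Then they can capture him unless he steps to a vertex $(z,v)\in R$ with $q(z)\in O$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cops}]
The cops dominate $D$, $E$, $S_2,\ldots,S_k$ and $(\Lambda(y)\cup\{y\})\cap S_1$. So the robber cannot step to $D\cup E\cup S$.

Suppose that he steps to $U_i$, or that he steps to $H$, in which case we put $i=1$. All his neighbors in $S$ then lie in $S_i$. Two cops move to $d_i$ and $d_i'$. They now dominate $S_i$ and everything outside $S$, and he is trapped.

Suppose that he steps to $(z,v)$ with $q(z)\notin O$. Cop $1$ moves to $h_z$ and the other cops stay. His closed neighborhood lies in $R\cup E\cup H\cup D\cup\Lambda(z)$, and all these vertices are dominated.
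\end{proof}

Assume that the cops win $\Gamma$. In $G$ they all start on $d_1$, so the robber has to start on some $y\in S$. They move to the initial vertices of their tracks, in formation for $y$ with option $\{q_0\}$. Cop $1$ dominates all exits, because $E(y)=\emptyset$. By Claim~\ref{cl:cops}, the robber has to step to a vertex $(z,v)$ with $q(z)=q_0$. Here $v$ is the initial vertex of $T_0$, so this is the initial position of $\Gamma$.

From now on the cops copy their winning strategy. When the robber is on $(z,v)$, they take the steps prescribed for the state $q(z)$, and get into formation for $z$ with the prescribed option. This is possible because adjacency within $U_1$ depends only on the first coordinate. Each cop $i$ is then in $B_i(q(z))$, so the exits of $E(z)$ are dominated, and cop $1$ dominates the other exits. By Claim~\ref{cl:cops}, every move that the robber survives is a legal move of $\Gamma$. Eventually he has none, and he is captured.

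For the converse, call a point $y\in Y$ \emph{free} if no cop dominates a vertex over $y$.

\begin{claim}\label{cl:robber}
Let $y\in Y$. If no cop stands on a vertex over $y$ and the $k$ cops are not in formation for $y$, then $\Lambda(y)$ contains a free point.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:robber}]
By (L1), $\Lambda(y)$ has $3k$ points, three in each $S_i$. A cop in $U_i$ with $i\ge2$ dominates only the three in $S_i$. A cop on $(v,y,O)\in U_1$ dominates only the three in $S_1$. A cop in $D$ dominates at most two. Any other cop stands on a vertex over some $y'\neq y$, or on $(v,y',O)\in U_1$ with $y'\ne y$. Within $S$ she dominates only points of $\Lambda(y')\cup\{y'\}$, and by (L2) at most two of these lie in $\Lambda(y)$. So if all of $\Lambda(y)$ is dominated, then every cop dominates three of its points and these triples are disjoint. This means that the cops are in formation for $y$.
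\end{proof}

Assume that the robber wins $\Gamma$. In $G$ he always steps to a vertex that is not a hub and lies over a free point $y$. Then he survives the cops' turn, and after it no cop stands on a vertex over $y$. He chooses his next step by the first of the following cases that applies.
\begin{enumerate}
\item \emph{The cops are not in formation for $y$.} He steps to a free point of $\Lambda(y)$, which exists by Claim~\ref{cl:robber}.
\end{enumerate}
In the other cases, the cops are in formation for $y$ with some option $O$. Then every $z\in Z$ with $q(z)\in O$ is free. Indeed, no vertex of any $U_i$ has a neighbor in $R$, only cop $1$ can be adjacent to hubs, and she is not adjacent to $h_z$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{We have $y\in S\cup E$.} Then $O=\{q_0\}$. He has a neighbor $(z,v)\in R$ with $q(z)=q_0$; for $y\in S$ this follows from (L4). He steps there and begins a new play of $\Gamma$.
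\item \emph{We have $y\in Z$, and some cop $i$ is outside $B_i(q(y))$.} The exit $(i,B_i(q(y)))$ belongs to $E(y)$, and no cop dominates it. He steps there.
\item \emph{We have $y\in Z$, and every cop $i$ is in $B_i(q(y))$.} Since he last used Case~2, only Case~4 has occurred, because Cases~1 and~3 take him out of $R$. There are no edges between different sets $U_i$. Hence in each of these rounds every cop took a step on her own track and ended in the box of the current state. In the first of them, the box was that of $q_0$. So these rounds form a legal play of $\Gamma$, in which he has followed his winning strategy. The strategy gives a state $q'\in O$ and a step on $T_0$ to some $v'\in B_0(q')$. He steps to $(z',v')$ for a point $z'$ with label $q'$.
\end{enumerate}
To start, he picks an unoccupied $y\in S$ and places himself on the vertex to which these rules would send him from $y$. He is never captured, so $c(G)>k$.
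\end{proof}

\section{Random access machines vs.\ cube circuits}\label{sec:ram}

The players of a track game can remember only a few vertex names. We therefore need to describe a computation of length $2^t$ so that it can be checked with little more than $t$ bits of memory.

A \emph{cube circuit} of dimension $m$ is a finite set of \emph{gates}, one of which is the \emph{output} gate. Each gate $g$ has exactly one rule, of one of the forms
\[
g(z)\Leftarrow g'(z)\wedge g''(z),\qquad
g(z)\Leftarrow g'(z)\vee g''(z),\qquad
g(z)\Leftarrow g'(z\oplus e_j),\qquad
g(z)\Leftarrow[z_j=\beta].
\]
Here $z$ ranges over $\{0,1\}^m$, the vector $e_j$ is a unit vector, and $\beta\in\{0,1\}$. Gates of the last two kinds are \emph{flip} gates and \emph{test} gates. The rules may refer to each other cyclically. We say that $g(z)$ is \emph{true} if it has a finite derivation. The circuit \emph{accepts} if the output gate is true at $z=0$. Constants are available: $[z_j=0]\vee[z_j=1]$ is true, and a gate with $g(z)\Leftarrow g(z)\wedge g(z)$ is false.

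Equivalently, Prover and Refuter move a pair $(g,z)$ from the left side of its rule to the right side. Prover chooses at disjunctions and Refuter at conjunctions. Prover wins if a satisfied test is reached. She has a winning strategy exactly when $g(z)$ is true.

\begin{theorem}\label{thm:ram}
Given a RAM program $P$, an input $x$, and integers $t$ and $\omega$ in unary, one can construct in polynomial time a cube circuit of dimension $t+O(\log(\omega+|x|))$ that accepts if and only if $P$, run with words of $\omega$ bits, accepts $x$ within $2^t$ steps.
\end{theorem}

\begin{proof}
We identify binary strings with integers, and bit $0$ is the least significant one.

\medskip\noindent\emph{Read-once memory.}
For some $m=t+O(\log(\omega+|x|))$ and $T=2^{m-1}$, we define \emph{records} $y_0,\ldots,y_{T-1}$ of the same polynomial length. We put $y_z=0$ for $T\le z<2^m$. Each $y_\tau$ with $\tau<T$ contains an $m$-bit field $\pi(\tau)$, and the following will hold.
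\begin{itemize}
\item[(a)] $y_{\tau+1}=F(y_\tau,y_{\pi(\tau)})$, where $y_0$ and the Boolean circuit $F$ are computable in polynomial time.
\item[(b)] The map $\pi$ is injective, and for every $\tau$ either $\pi(\tau)\le\tau$ or $\pi(\tau)=T+\tau$.
\item[(c)] The first bit of $y_{T-1}$ is $1$ if and only if $P$ accepts $x$ within $2^t$ steps.
\end{itemize}

Store the memory of $P$ in a binary trie of depth $\omega$, in which a missing subtree stands for cells containing zero. A record holds its own index, the registers and the program counter of $P$, a step counter, a pointer to the root, scratch space for one root-to-leaf path, and at most one newly created trie node. A pointer to a node is the index of the record in which the node was created.

To read or write a cell, fetch the at most $\omega+1$ nodes on the path to it, one per record, and copy them to the scratch space. Then create $\omega+1$ new nodes that replace this path, bottom-up and one per record. A node that has been fetched no longer belongs to the trie, so it is never fetched again. A record that fetches nothing has $\pi(\tau)=T+\tau$. We begin by storing $x$, and we idle once $P$ has halted or has made $2^t$ steps. In total, $O(\omega(2^t+|x|))$ records suffice. This gives (a)--(c).

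\medskip\noindent\emph{Routes.}
We view each $\tau<T$ as a request that has to travel from $\tau$ to $\pi(\tau)$ and back. For $0\le\ell\le m$, call two requests \emph{$\ell$-equivalent} if their values of $\pi$ agree in the top $\ell$ bits. Let $r_\ell(\tau)$ be the number of requests $\sigma<\tau$ that are $\ell$-equivalent to $\tau$. Since $\pi$ is injective, $r_\ell(\tau)<2^{m-\ell}$. Let $v_\ell(\tau)$ be the $m$-bit string made of the top $\ell$ bits of $\pi(\tau)$ followed by $r_\ell(\tau)$. Each $v_\ell$ is injective, $v_0(\tau)=\tau$, and $v_m(\tau)=\pi(\tau)$.

For $\ell<m$, let $\beta_\ell(\tau)$ be the $(\ell+1)$-th highest bit of $\pi(\tau)$. Let $c_\ell(\tau)$ be the number of requests $\sigma<\tau$ that are $\ell$-equivalent to $\tau$ and have $\beta_\ell(\sigma)=1$. Then $r_{\ell+1}(\tau)$ equals $c_\ell(\tau)$ if $\beta_\ell(\tau)=1$, and $r_\ell(\tau)-c_\ell(\tau)$ otherwise. So $v_{\ell+1}(\tau)$ can be computed from $\pi(\tau)$, $v_\ell(\tau)$ and $c_\ell(\tau)$.

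We work in the cube of dimension $m+1$. In \emph{phase} $\ell<m$, the request $\tau$ starts at $v_\ell(\tau)$, with bit $m$ equal to $0$. It sets bit $m$ to $\beta_\ell(\tau)$. It then overwrites the bits $0,1,\ldots,m-1$, in this order, with those of $v_{\ell+1}(\tau)$. Finally it resets bit $m$ to $0$. Let $u_{\ell,i}(\tau)$ be its location after $i$ of these $m+2$ operations. The coordinate $j_i$ written by operation $i+1$ does not depend on $\tau$.

\begin{claim}\label{cl:route}
Every map $u_{\ell,i}$ is injective.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:route}]
This is clear for $i=0$ and $i=m+2$. Otherwise, suppose that $u_{\ell,i}(\sigma)=u_{\ell,i}(\tau)$, and let $d=i-1$ be the number of overwritten bits. The location shows $\beta_\ell$ and the top $\ell$ bits of $\pi$, so $\sigma$ and $\tau$ are $(\ell+1)$-equivalent. If $d\ge m-\ell$, then it shows all of $v_{\ell+1}$, and $\sigma=\tau$.

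Let $d<m-\ell$. Then $r_\ell(\sigma)$ and $r_\ell(\tau)$ agree from bit $d$ upwards, and $r_{\ell+1}(\sigma)\equiv r_{\ell+1}(\tau)\pmod{2^d}$. An $(\ell+1)$-equivalence class is contained in an $\ell$-equivalence class, so
\[
|r_{\ell+1}(\sigma)-r_{\ell+1}(\tau)|\le|r_\ell(\sigma)-r_\ell(\tau)|<2^d .
\]
Hence $r_{\ell+1}(\sigma)=r_{\ell+1}(\tau)$, and $\sigma=\tau$.
\end{proof}

\noindent\emph{Tables.}
By Claim~\ref{cl:route}, the following $O(m^2)$ partial functions on the cube are well defined. We put $\mathsf Y(z)=y_z$ for $z<2^m$, and for every request $\tau$,
\begin{align*}
\mathsf P_\ell(v_\ell(\tau))&=\pi(\tau), &
\mathsf K_{\ell,i}(u_{\ell,i}(\tau))&=(\pi(\tau),v_\ell(\tau),v_{\ell+1}(\tau)),\\
\mathsf C_\ell(v_\ell(\tau))&=c_\ell(\tau), &
\mathsf A_{\ell,i}(u_{\ell,i}(\tau))&=y_{\pi(\tau)} .
\end{align*}
Here $0\le\ell<m$ and $0\le i\le m+2$, except that $\mathsf P_\ell$ is also defined for $\ell=m$. We also write $\mathsf A_{\ell+1,0}$ for $\mathsf A_{\ell,m+2}$. For $i<m+2$, an entry of $\mathsf K_{\ell,i}$ determines the next location of its request.

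The tables can be filled in by the following rules. A rule applies only when all the entries it uses have already been derived.
\begin{enumerate}
\item $\mathsf Y(0)=y_0$, and $\mathsf Y(z)=0$ for $T\le z<2^m$. For $0<z<T$, $\mathsf Y(z)=F(\mathsf Y(z-1),\mathsf A_{0,0}(z-1))$.
\item For $z<T$, $\mathsf P_0(z)$ is read from $\mathsf Y(z)$. The entry $\mathsf P_{\ell+1}(z)$ is read from $\mathsf K_{\ell,m+2}(z)$.
\item Suppose that $\mathsf P_\ell(z)$ has been derived. If the low $m-\ell$ bits of $z$ are zero, then $\mathsf C_\ell(z)=0$. Otherwise, $\mathsf C_\ell(z)$ is $\mathsf C_\ell(z-1)$ plus the $(\ell+1)$-th highest bit of $\mathsf P_\ell(z-1)$.
\item $\mathsf K_{\ell,0}(z)$ is computed from $z$, $\mathsf P_\ell(z)$ and $\mathsf C_\ell(z)$.
\item For $z'\in\{z,z\oplus e_{j_i}\}$, if $\mathsf K_{\ell,i}(z')$ gives $z$ as the next location, then $\mathsf K_{\ell,i+1}(z)=\mathsf K_{\ell,i}(z')$.
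\item If $\mathsf P_m(z)$ has been derived, then $\mathsf A_{m,0}(z)=\mathsf Y(z)$.
\item For $z'\in\{z,z\oplus e_{j_i}\}$, if $\mathsf K_{\ell,i}(z)$ gives $z'$ as the next location, then $\mathsf A_{\ell,i}(z)=\mathsf A_{\ell,i+1}(z')$.
\end{enumerate}
Applied to correct entries, each rule produces a correct entry at a vertex where the table is defined. For Rule~3, note that if $z=v_\ell(\tau)$ and $r_\ell(\tau)>0$, then $z-1=v_\ell(\sigma)$ for the request $\sigma$ that precedes $\tau$ in its $\ell$-equivalence class.

Conversely, every entry is derived. Assume that $\mathsf Y(0),\ldots,\mathsf Y(\tau)$ and all entries of the requests $\sigma<\tau$ have been derived. Rules 2--5 carry the request $\tau$ through all phases to $\pi(\tau)$. By (b), the entry $\mathsf Y(\pi(\tau))$ is available. Rules 6 and 7 carry it back to $\tau$, and if $\tau+1<T$, then Rule~1 gives $\mathsf Y(\tau+1)$.

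\medskip\noindent\emph{Gates.}
Split the rules into their cases, so that each uses a fixed list of entries. A rule is then given by a Boolean circuit of polynomial size. This circuit reads $z$ and the listed entries, and outputs the new entry and a bit telling whether the rule applies.

For every table $\mathsf X$, bit position $h$ and $\beta\in\{0,1\}$, introduce a gate $\mathsf X^{h,\beta}$, meaning ``$\mathsf X(z)$ is derived and its $h$-th bit is $\beta$''. Make the circuit of each rule monotone by representing every wire by two gates, one for each value, and using De Morgan's laws. The bits of $z$ are read by test gates, and entries at $z\oplus e_j$ by flip gates. To read a gate $g$ at $z-1$, use
\[
g_j(z)\Leftarrow\big([z_j=1]\wedge g(z\oplus e_j)\big)\vee\big([z_j=0]\wedge g_{j+1}(z\oplus e_j)\big)\qquad(0\le j\le m),
\]
with $g_{m+1}$ false. Then $g_0(z)$ is true exactly when $z>0$ and $g(z-1)$ is true.

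Define $\mathsf X^{h,\beta}$ as the disjunction, over the rules for $\mathsf X$, of the conjunction of three conditions: the rule applies; its $h$-th output bit is $\beta$; and each entry that it uses is present, that is, one of the two gates for the first bit of that entry is true.

By induction on derivations, a true gate $\mathsf X^{h,\beta}(z)$ has its intended meaning. Indeed, the third condition ensures that all entries used are derivable, and then every true wire gate carries the correct value. The converse follows by induction on the order in which the entries are derived. The output gate uses $m-1$ flips to go from $0$ to $T-1$, and checks there that the first bit of $\mathsf Y$ is $1$. By (c), this circuit is as required.
\end{proof}

\section{Hardness of Cops and Robber}\label{sec:hard}

We now let the cops play the role of Prover. We begin with the construction in which the long tracks are paths and cycles.

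\begin{lemma}\label{lem:paths}
Let $C$ be a cube circuit of dimension $m$ with $s$ gates, and let $h,b\ge1$ be integers with $hb\ge m+\lceil\log s\rceil$. In $2^b(s+h+b)^{O(1)}$ time one can construct a connected graph $G$ and a set $X$ of $O(h^2)$ vertices such that $G-X$ is a linear forest, and $c(G)\le h+2$ if and only if $C$ accepts.
\end{lemma}

\begin{proof}
Let $N=2^b$. Number the gates so that the output gate has number $0$. Write a position $(g,z)$ as a string of $hb$ bits, padded with zeros, and cut it into $h$ \emph{counters} $a_1,\ldots,a_h\in\mathbb Z_N$. In the initial position all counters are zero.

An \emph{action} consists of sets $F_1,\ldots,F_h\subseteq\mathbb Z_N$ and an effect. It is \emph{applicable} if $a_i\in F_i$ for all $i$. The effect is either that Prover wins, or that a fixed vector $\delta\in\mathbb Z_N^h$ is added to the counters. Checking that some bits have prescribed values, and then changing them to other prescribed values, is an action. We form two lists $\mathcal A_0$ and $\mathcal A_1$ of $O(s)$ actions.
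\begin{itemize}
\item For a conjunction $g$, the action that replaces $g$ by its first input is in $\mathcal A_0$, and the action that replaces it by its second input is in $\mathcal A_1$.
\item For a disjunction, both of these actions are in both lists.
\item For a flip gate $g(z)\Leftarrow g'(z\oplus e_j)$ and each $\beta$, both lists contain the action that checks the gate $g$ and $z_j=\beta$, and changes them to $g'$ and $1-\beta$.
\item For a test gate $g(z)\Leftarrow[z_j=\beta]$, both lists contain the winning action that checks the gate $g$ and $z_j=\beta$.
\end{itemize}
Thus $C$ accepts if and only if Prover wins the following game: repeatedly, Refuter names $f\in\{0,1\}$, and Prover performs an applicable action from $\mathcal A_f$.

We spell each action as a word in the letters ${\sf start}_0$, ${\sf start}_1$, ${\sf inc}_i$, ${\sf nz}_i$, ${\sf end}$ and ${\sf win}$, where $1\le i\le h$. The letter ${\sf inc}_i$ increments $a_i$, and ${\sf nz}_i$ demands that $a_i\ne0$. The word of an action in $\mathcal A_f$ begins with ${\sf start}_f$. Then, for $i=1,\ldots,h$ and $u=0,\ldots,N-1$ in turn, we write ${\sf nz}_i$ if $-u\notin F_i$, and in any case we write ${\sf inc}_i$. After $u$ increments, a counter is zero exactly when its original value was $-u$. So all these demands are met if and only if the action is applicable, and afterwards the counters have their original values. The word finishes with ${\sf win}$, or with ${\sf inc}_1^{\delta_1}\cdots{\sf inc}_h^{\delta_h}\,{\sf end}$, according to the effect.

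We define a track game $\Gamma$ for $k=h+2$ cops.
\begin{itemize}
\item The tracks $T_0$ and $T_1$ are single vertices.
\item The track $T_2$ is a path. Concatenate the words of all actions of both lists, and replace each letter by three consecutive vertices, of \emph{types} $1$, $2$ and $3$. We call cop $2$ the \emph{reader}.
\item For $1\le i\le h$, the track $T_{i+2}$ is the cycle on $\mathbb Z_{3N}$. The value $a_i$ is represented by the vertex $3a_i$.
\end{itemize}
Unless stated otherwise, a box requires each cop on a cycle to be on a multiple of $3$. The states are as follows.
\begin{itemize}
\item The box of $q_0$ puts the reader on the first vertex of $T_2$ and the cops on cycles on $0$. Its only option is $\{{\sf idle}_0,{\sf idle}_1\}$.
\item In the state ${\sf idle}_f$ the reader may be anywhere. The options are $\{{\sf idle}_f\}$ and $\{({\sf start}_f,1)\}$.
\item For every letter $\alpha$ and $\varphi\in\{1,2,3\}$ there is a state $(\alpha,\varphi)$. The reader must be on a vertex of type $\varphi$ that belongs to an occurrence of $\alpha$. If $\alpha={\sf inc}_i$, then cop $i+2$ must be on a vertex congruent to $\varphi$ modulo $3$. If $\alpha={\sf nz}_i$, then she must be on a nonzero multiple of $3$.
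\item For $\varphi<3$, the only option of $(\alpha,\varphi)$ is $\{(\alpha,\varphi+1)\}$. The only option of $({\sf win},3)$ is $\emptyset$, and that of $({\sf end},3)$ is $\{{\sf idle}_0,{\sf idle}_1\}$. For any other letter $\alpha$, the options of $(\alpha,3)$ are the sets $\{(\alpha',1)\}$ for all letters $\alpha'$.
\end{itemize}

Multiples of $3$ are pairwise nonadjacent on a cycle. So a counter keeps its value, except that during the three states of ${\sf inc}_i$ cop $i+2$ has to walk from $3a_i$ to $3a_i+3$. The robber names $f$ by entering ${\sf idle}_f$. The reader can then walk to the beginning of any word of $\mathcal A_f$, and the cops lose if they idle forever. Once she has begun a word, the types force her to advance by one vertex per round, and the cops have to announce its letters truthfully. They get through the word if and only if its action is applicable, and then its effect takes place. Hence the cops win $\Gamma$ if and only if $C$ accepts.

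There are $O(h)$ states and $O(h^2)$ options. There are $O(h)$ duties on $T_2$ and at most five on each cycle. So $\rho(\Gamma)=O(h^2)$, and the tracks have total size $O(shN)$. Let $G$ be the graph given by Theorem~\ref{thm:track}. Let $X$ consist of the vertices outside $T_2,\ldots,T_k$ and of one vertex from each cycle.
\end{proof}

\begin{theorem}\label{thm:fvs}
There is a constant $\gamma$ such that for all $k\ge4$ and $\eps>0$, $k$-\CR{} cannot be solved in $O(n^{k-2-\eps})$ time, even if $G$ is given with a set $X$ of at most $\gamma k^2$ vertices such that $G-X$ is a linear forest.
\end{theorem}

\begin{proof}
Let $h=k-2$. We may assume that $\eps\le1$. Given a string $x$ of length $\nu$, apply Theorem~\ref{thm:ram} to $P_x$ and $x$, with $t=h\nu$ and $\omega=\nu^2$. We get a cube circuit with $\nu^{O(1)}$ gates and dimension $h\nu+O(\log\nu)$ that accepts if and only if $x\in\Lang_h$. Apply Lemma~\ref{lem:paths} with $b=\nu+O(\log\nu)$. It constructs $G$ and $X$ in $2^\nu\nu^{O(1)}$ time, so $n\le2^\nu\nu^{O(1)}$. An $O(n^{h-\eps})$ algorithm would then decide $\Lang_h$ in $2^{(h-\eps)\nu}\nu^{O(1)}$ time, contrary to Observation~\ref{obs:hier}.
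\end{proof}

\begin{corollary}\label{cor:width}
Let $w$ be the feedback vertex set number, the pathwidth or the treewidth of $G$. There is no function $f$ for which \CR{} can be solved in $f(w)\cdot n^{o(\sqrt w)}$ time. In particular, it is not {\sf FPT} parameterized by $w$. Moreover, it is {\sf XP}-complete parameterized by $w$, and also parameterized by $k$.
\end{corollary}

\begin{proof}
On the instances of Theorem~\ref{thm:fvs} we have $w\le\gamma k^2+1$. For a sufficiently large fixed $k$, such an algorithm would solve them in $O(n^{k-3})$ time, which is impossible.

Membership in {\sf XP} follows from Proposition~\ref{prop:upper} and the bound $c(G)\le w/2+2$, which is a consequence of~\cite{JKT}. For hardness, take an instance $(M,r,k)$ of the halting problem from Section~\ref{sec:prelim}, and put $\lambda=\log(|M|+r+k)$. A fixed RAM program decides it within $2^t$ steps, with words of $O(t)$ bits, for some $t=k\lceil\log r\rceil+O(\lambda)$. Apply Theorem~\ref{thm:ram}, and then Lemma~\ref{lem:paths} with $h=k$ and $b=O(\lambda)$. This is a parameterized reduction to an instance with $k+2$ cops and $w=O(k^2)$.
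\end{proof}

If the tracks are unrestricted, then every player, the robber included, can store a part of $z$.

\begin{lemma}\label{lem:cubes}
Let $C$ be a cube circuit of dimension $m$ with $s$ gates. Let $k\ge2$, and let $b_0,\ldots,b_k\ge0$ be integers with sum $m$. Let $T_i$ be the $b_i$-dimensional hypercube with every edge subdivided once. There is a track game $\Gamma$ on these tracks, with $\rho(\Gamma)=O(k^2+m+s)$, that the cops win if and only if $C$ accepts. It can be constructed in time $(k+m+s)^{O(1)}$ times the total size of the tracks.
\end{lemma}

\begin{proof}
Give $b_i$ of the coordinates of $z$ to the player on $T_i$, and call that player their \emph{holder}. The original vertices of the hypercubes are \emph{branch} vertices. A placement of all players on branch vertices represents a vector $z$. The \emph{rest box} requires every player to be on a branch vertex. Branch vertices are pairwise nonadjacent, so a player who has to be on them in two consecutive states does not move.

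The state $q_0$ represents $z=0$, and its only option consists of the output gate. Every gate $g$ is a state with the rest box. If $g$ is the conjunction of $g'$ and $g''$, its only option is $\{g',g''\}$. If it is their disjunction, its options are $\{g'\}$ and $\{g''\}$.

Let $g$ be a test or flip gate for the coordinate $j$. Add states $g_0$ and $g_1$, where $g_\beta$ has the rest box restricted to $z_j=\beta$. If a cop holds $j$, the options of $g$ are $\{g_0\}$ and $\{g_1\}$. If the robber holds $j$, its only option is $\{g_0,g_1\}$. In both cases the side of the holder has to select $g_{z_j}$, or it loses at once.
\begin{itemize}
\item Let $g$ test whether $z_j=\beta$. The only option of $g_\beta$ is $\emptyset$, and the only option of $g_{1-\beta}$ is $\{g_{1-\beta}\}$. So the cops win exactly when the test is satisfied.
\item Let $g(z)\Leftarrow g'(z\oplus e_j)$. From $g_\beta$, single options lead through two new states to $g'$. In the first, the holder of $j$ must be on the middle vertex of an edge in direction $j$, and the other players must be on branch vertices. The second has the rest box restricted to $z_j=1-\beta$. So $z_j$ is flipped and nothing else changes.
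\end{itemize}
Thus $\Gamma$ reproduces the game of Prover and Refuter. It has $O(s)$ states and options, and at most $3b_i+2$ duties on $T_i$.
\end{proof}

\begin{theorem}\label{thm:sparse}
For all $k\ge2$ and $\eps>0$, $k$-\CR{} cannot be solved in $O(n^{k+1-\eps})$ time, even on graphs with $n\log^{O(1)}n$ edges.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1$. Given $x$ of length $\nu$, Theorem~\ref{thm:ram} yields a cube circuit with $\nu^{O(1)}$ gates that accepts if and only if $x\in\Lang_{k+1}$. After adding unused coordinates, its dimension is $(k+1)b$, where $\nu\le b\le\nu+O(\log\nu)$. Apply Lemma~\ref{lem:cubes} with $b_0=\cdots=b_k=b$, and then Theorem~\ref{thm:track}. In $2^\nu\nu^{O(1)}$ time we obtain a graph $G$ with at least $2^\nu$ vertices and at most $2^\nu\nu^{O(1)}$ vertices and edges, such that $c(G)\le k$ if and only if $x\in\Lang_{k+1}$. An $O(n^{k+1-\eps})$ algorithm would decide $\Lang_{k+1}$ in $2^{(k+1-\eps)\nu}\nu^{O(1)}$ time, contrary to Observation~\ref{obs:hier}.
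\end{proof}

Finally, we use many cops with short tracks.

\begin{theorem}\label{thm:copnumber}
There is a constant $\delta>0$ such that \CR{} cannot be solved in $O(2^{\delta\sqrt n\log n})$ time.
\end{theorem}

\begin{proof}
A Turing machine decides $\Lang_2$ in $2^{O(\nu)}$ time. Chandra, Kozen and Stockmeyer~\cite{CKS} proved that every such language is accepted by an alternating Turing machine in $O(\nu)$ space. We may assume that this machine has a single binary tape of $m=\Theta(\nu)$ cells, which initially holds an encoding of the input.

Let $z$ be the content of the tape. Introduce a gate for every pair of a state and a head position, saying that the corresponding configuration is accepting. Its definition needs $O(1)$ further gates, which test the scanned bit, flip it where necessary, and combine the successors by $\wedge$ or $\vee$. A chain of at most $m$ flip gates writes the input. This gives a cube circuit of dimension $m$ with $O(m)$ gates that accepts if and only if $x\in\Lang_2$.

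Put $b=\lfloor\frac12\log m\rfloor$ and $k=\lceil m/b\rceil+1$. Apply Lemma~\ref{lem:cubes} with $b_0=b_1=0$ and all other $b_i\le b$, and then Theorem~\ref{thm:track}. This takes polynomial time, and the resulting graph has
\[
n=O(k^2+m+kb2^b)=O(m^2/\log^2m)
\]
vertices. Hence $\sqrt n\log n=O(\nu)$. For a small enough $\delta$, the assumed algorithm would decide $\Lang_2$ in $O(2^\nu)$ time, contrary to Observation~\ref{obs:hier}.
\end{proof}

\section{Cops and Robber for graphs of bounded treedepth}\label{sec:td}

The graphs of Lemma~\ref{lem:paths} contain long paths. We show that the problem becomes {\sf FPT} when long paths are excluded. The proof uses the familiar technique of pruning identical subtrees; see, for example, Gajarsk\'y and Hlin\v{e}n\'y~\cite{GH}. Call two components of $G-X$ \emph{twins} if some isomorphism between them preserves the neighborhood in $X$ of every vertex.

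\begin{lemma}\label{lem:twins}
Let $C_1,\ldots,C_r$ be pairwise twin components of $G-X$, where $r\ge k+2$, and let $G'=G-V(C_r)$. Then $c(G)\le k$ if and only if $c(G')\le k$.
\end{lemma}

\begin{proof}
Use the isomorphisms to identify each $C_i$ with $C_1$. Say that a position in $G$ and a position in $G'$ \emph{correspond} if one is obtained from the other by an injective renaming of the occupied components among $C_1,\ldots,C_r$. Corresponding positions agree on whether the robber is captured.

There are no edges between the components. So, counting both ends of its step, a token meets at most one of them during a turn. A turn therefore involves at most $k+1\le r-1$ components, and the renaming extends injectively to all of them, in either direction. Hence every turn in one graph can be copied in the other so that the positions still correspond. The same is true of the initial placements. A winning strategy for either side thus carries over from one graph to the other.
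\end{proof}

\begin{theorem}\label{thm:td}
\CR{} is {\sf FPT} parameterized by the treedepth of the input graph.
\end{theorem}

\begin{proof}
A graph of treedepth $d$ has no path on $2^d$ vertices. So a depth-first search tree of $G$ has $\ell<2^d$ levels. The treewidth of $G$ is less than $\ell$, and hence $c(G)\le\ell$ by~\cite{JKT}. We may therefore assume that $k<\ell$.

Process the tree bottom-up. At a vertex $v$, let $X$ consist of $v$ and its ancestors. The subtrees of the children of $v$ induce components of $G-X$. Sort them into classes of twins, and delete all but $k+1$ members of every larger class. By Lemma~\ref{lem:twins}, the answer does not change.

If the reduced subtrees of the children have at most $g$ vertices each, then the number of classes is bounded by a function of $g$ and $\ell$, and the classes can be found by brute force. By induction on the height, the size of the final graph is bounded by a computable function of $\ell$. We solve this instance by Proposition~\ref{prop:upper}.
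\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that \CR{} is not {\sf FPT} parameterized by the feedback vertex set number, the pathwidth or the treewidth, and that it is {\sf FPT} parameterized by treedepth. For treewidth $w$, the best possible exponent of $n$ now lies between $\Omega(\sqrt w)$ and $w/2+O(1)$. If graphs of treewidth $w$ have cop number $O(\sqrt w)$, a possibility discussed in~\cite{Bose}, then our bound is the right one. The running time in Theorem~\ref{thm:td} grows as a tower of exponentials in the parameter. Can this dependence be made elementary?

For fixed $k\ge2$, we determined that the exponent is $k+1$ on graphs with a nearly linear number of edges. On dense graphs it lies between $k+1$ and $k+2$. What is its exact value? Our graphs also have vertices of large degree. Does Theorem~\ref{thm:sparse} hold for graphs of bounded degree, and is the problem {\sf FPT} parameterized by treewidth and maximum degree together? Finally, the diagonal argument that we use applies only to deterministic algorithms. Do the same bounds hold unconditionally for randomized ones?

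\end{document}
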